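\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Mot}{\mathbf{Mot}_\sim}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sF}{\mathcal{F}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\iso}{\xrightarrow{\ \sim\ }}

\newtheorem{Thm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{A direct proof of \'etale descent for pure motives}
\author{Claude}
\date{Autonomous unpublished manuscript}
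\keywords{Descent, pure motives, correspondences}
\subjclass[2020]{14C15, 18F20}

\begin{abstract}
We give a direct proof of Kahn's theorem that pure motives with rational coefficients form a stack on the small \'etale site of a field. A descent datum along an extension of degree $d$ is already a correspondence over the base field. Divided by $d$ it is a projector, and this projector defines the descended motive. We also give a short proof of Kahn's general criterion for descent over a profinite group.
\end{abstract}
\maketitle

\section{Introduction}

The aim of this note is to give a short proof of

\begin{Thm}[{Kahn \cite[Th.~1]{kahn}}]\label{main}
Fix a field $k$ and an adequate equivalence relation $\sim$ on cycles with coefficients in $\Q$. With extension of scalars as pull-back, Grothendieck's categories of pure motives $\Mot(l)$ form a stack of rigid $\otimes$-categories on the small \'etale site of $\Spec k$.
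\end{Thm}

The idea is as follows. Let $l/k$ be separable of degree $d$, and let $\theta$ be a descent datum on a motive $(Y,p,n)$ over $l$. By definition, $\theta$ is a cycle on
\[(Y\otimes_k l)\times_{l\otimes_k l}(l\otimes_k Y)=Y\times_k Y.\]
So it is also a correspondence from the $k$-variety $Y$ to itself. Pushing the cocycle identity forward gives $\theta\circ\theta=d\theta$, and the descended motive is
\[(Y,\ \theta/d,\ n).\]
The isomorphism over $l$ with the given motive is again $\theta$. All this is verified at one stroke, by noting that the cocycle extends when $\Spec k$ itself is added to the cover (Proposition \ref{effective}).

Kahn derives Theorem \ref{main} from a general criterion for descent over a profinite group, which he also applies to other motivic theories. We reprove this criterion as Theorem \ref{criterion}. The point here is that the comparison functor is bijective on morphisms into a direct image $f_*C$, by adjunction, and that everything else follows by taking retracts. We do not revisit the other applications in \cite{kahn}, nor its results on Tannakian groups.

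Let us compare with the existing arguments. The proof of Theorem \ref{main} in \cite{kahn} reduces to Galois coverings and takes a right adjoint $f_*$ from \cite{adjoints}. It checks a base change formula, a projection formula and two trace axioms, makes the Galois group act on $f_*C$, and then computes with the averaging projector. The other standard route to such statements also starts from an adjoint and a base change formula. It identifies descent data with coalgebras by the B\'enabou--Roubaud theorem \cite{br} (see \cite{kahnbr,nunes} for recent proofs), and then applies a comonadicity theorem for adjunctions with split unit \cite{mes}, \cite[\S 2]{elagin}; compare \cite{balmer} for group representations. Our proof of Theorem \ref{main} uses no adjoint, group action or comonad, and it treats an arbitrary cover directly. Beyond the construction of motives, it needs only two elementary properties of push-forward along a finite \'etale map.

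Several ingredients are borrowed. The transfer argument for morphisms is classical, and is the one used in \cite{kahn}. Regarding an $l$-variety as a $k$-variety is the usual corestriction \cite[\S 3]{karpenko}, \cite{adjoints}, and for a Galois extension $\theta/d$ is Kahn's averaging projector in another form. It is also the analogue of the familiar projector built from the transition functions of a vector bundle and a partition of unity. Restricting a cocycle to diagonals goes back to Grothendieck \cite{gro}. Lemma \ref{induced} is well known \cite[\S 3]{elagin}, and passing to retracts is the usual mechanism behind separable monadicity \cite[\S 2]{balmer}. What we have not found in the literature is the argument of Proposition \ref{effective}.

\subsection*{Structure of the paper}
Part \ref{general} proves the general criterion and Part \ref{motives} proves Theorem \ref{main}. The two parts are independent: for Theorem \ref{main}, Section \ref{pure} suffices.

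\subsection*{Terminology}
A pseudo-functor $\sF$ on a site is a \emph{stack} if, for every cover $(T_i\to S)$, the comparison functor from $\sF(S)$ to the category of descent data is an equivalence. An additive category is \emph{pseudo-abelian} if its idempotents split. The prefix $\otimes$ means additive and symmetric monoidal, and $\otimes$-functors are strong.

\part{General theory}\label{general}

\section{Descent over a profinite group}

\subsection{The set-up}\label{setup}
Let a finite group $\Gamma$ pseudo-act on an additive category $\sA'$, through functors $g^*$ and coherent isomorphisms $c_{g,h}:h^*g^*\iso(gh)^*$. We normalise so that $1^*$, $c_{1,g}$ and $c_{g,1}$ are identities. Let $\sD=\sA'[\Gamma]$ be the category of pairs $X=(C,(b_g))$, where $C\in\sA'$ and the $b_g:g^*C\iso C$ satisfy
\begin{equation}\label{galcocycle}
b_h\circ h^*b_g=b_{gh}\circ c_{g,h}.
\end{equation}
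Its morphisms are those of $\sA'$ which commute with the $b_g$. The forgetful functor $U:\sD\to\sA'$ reflects isomorphisms.

Let $\Phi:\sA\to\sD$ be an additive functor. Put $f^*=U\Phi$, and write $\Phi A=(f^*A,(i_g))$. As in \cite{kahn}, $f^*$ \emph{has descent} if $\Phi$ is an equivalence.

Now let $\Pi$ be a profinite group, and $B\Pi$ the site of finite continuous $\Pi$-sets, whose covers are the jointly surjective families. Let $\sF$ be a contravariant pseudo-functor from $B\Pi$ to additive categories and additive functors. It \emph{commutes with coproducts} if $\sF(\coprod S_i)\to\prod\sF(S_i)$ is an equivalence for every finite family. A \emph{Galois covering} is a map $f:T\to S$ of connected (i.e.\ transitive) $\Pi$-sets such that $\Gamma=\Aut(T/S)$ is transitive on the fibres. It gives an instance of the above, with $\sA=\sF(S)$ and $\sA'=\sF(T)$. If $\sF$ commutes with coproducts, $\sD$ is the usual category of descent data for $f$, because $T\times_ST=\coprod_\Gamma T$.

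The following reduction is standard; we include a proof for completeness.

\begin{lemma}\label{reduction}
$\sF$ is a stack if and only if it commutes with coproducts and $f^*$ has descent for every Galois covering $f$.
\end{lemma}

\begin{proof}
For necessity, apply the stack condition to the cover of a coproduct by its summands, and to $f$.

For sufficiency, it is enough to treat a cover of a connected $S$. Let $R$ be the category of connected $\Pi$-sets over $S$ which admit an $S$-map to a member of the cover. Since $\sF$ commutes with coproducts, the sieve form of the definition \cite[\S 4.1]{vistoli} describes descent data as families $X=(X_V\in\sF(V))_{V\in R}$, with a transitive system of isomorphisms $v^*X_V\simeq X_W$ for the maps $v:W\to V$ of $R$. Call their category $\sF(R)$. Choose $T\in R$ Galois over $S$, with group $\Gamma$. The composite
\[\sF(S)\to\sF(R)\to\sF(T)[\Gamma]\]
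is an equivalence, so it suffices to show that the second functor is fully faithful.

Let $u:X_T\to Y_T$ be a morphism of $\sF(T)[\Gamma]$. If $W\in R$ maps to $T$, any two such maps differ by an element of $\Gamma$. So $u$ has a well-defined pull-back $u_W:X_W\to Y_W$, and these pull-backs are compatible with all maps between such $W$. For arbitrary $V\in R$, choose a Galois covering $W\to V$ with $W$ mapping to $T$. Then $u_W$ is $\Aut(W/V)$-equivariant, hence comes from a unique $u_V$. Compatibility with a map $V'\to V$ holds after pulling back to a Galois covering of $V'$ which dominates the two chosen coverings, and this pull-back is faithful. Thus $u$ extends uniquely to a morphism $X\to Y$.
\end{proof}

\subsection{Induced descent data}
For $D\in\sA'$, let $I(D)\in\sD$ be the object $\bigoplus_g g^*D$, with $b_h$ given on the summand $h^*g^*D$ by $c_{g,h}$. Let $\pi_D:UI(D)\to D$ be the projection onto the summand $g=1$.

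\begin{lemma}\label{induced}
Let $X=(C,(b_g))\in\sD$.\\
a) The map $\sD(X,I(D))\to\sA'(C,D)$, $v\mapsto\pi_D\circ Uv$, is bijective. Thus $I$ is right adjoint to $U$, with counit $\pi$ and unit $t_X=(b_g^{-1})_g$.\\
b) The $b_g$ define a morphism $s_X:I(C)\to X$, natural in $X$, and $s_Xt_X=|\Gamma|$.
\end{lemma}

\begin{proof}
a) A family $(v_g:C\to g^*D)$ is a morphism of $\sD$ if and only if $v_{gh}\circ b_h=c_{g,h}\circ h^*v_g$ for all $g,h$. Taking $g=1$ forces $v_h=h^*v_1\circ b_h^{-1}$. Conversely, this formula gives a solution for any $v_1$, by \eqref{galcocycle} and the naturality of $c_{g,h}$.

b) The condition for $s_X$ to be a morphism is \eqref{galcocycle}. Naturality holds because morphisms of $\sD$ commute with the $b_g$. Finally, $s_Xt_X=\sum_g b_gb_g^{-1}$.
\end{proof}

\subsection{Cartesianity and traces}
Suppose that $f^*$ has a right adjoint $f_*$, with unit $\eta$ and counit $\varepsilon$. By Lemma \ref{induced} a), for each $C\in\sA'$ there is a unique morphism
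\[\beta_C:\Phi f_*C\to I(C)\quad\text{such that}\quad\pi_C\circ U\beta_C=\varepsilon_C.\]
Its components are $g^*\varepsilon_C\circ i_g^{-1}$, so $U\beta_C:f^*f_*C\to\bigoplus_g g^*C$ is the base change morphism of \cite[\S 2]{kahn}. In this notation, Kahn's two conditions read as follows.

\begin{defn}
The functor $f^*$ is \emph{Cartesian} if $f_*$ exists and every $\beta_C$ is invertible. A \emph{trace structure} is then a natural transformation $\tr:f_*f^*\Rightarrow\Id$ such that, for all $A\in\sA$,
\[\text{(T1)}\quad\tr_A\circ\,\eta_A=|\Gamma|,\qquad\qquad\text{(T2)}\quad\Phi(\tr_A)=s_{\Phi A}\circ\beta_{f^*A}.\]
\end{defn}

\subsection{Main result}

\begin{prop}\label{galois}
a) A functor $f^*$ which has descent is Cartesian and admits a trace structure.\\
b) Let $\sA$ be pseudo-abelian and $\Z[1/|\Gamma|]$-linear, and let $f^*$ be Cartesian. If every object of $\sA$ is a retract of some $f_*C$, then $f^*$ has descent. By {\rm (T1)}, this applies whenever $f^*$ admits a trace structure.
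\end{prop}

\begin{proof}
a) We may assume $\sA=\sD$ and $\Phi=\Id$. By Lemma \ref{induced}, we can take $f_*=I$ and $\varepsilon=\pi$, so that $\beta=1$, and then $\tr=s$.

b) For $A\in\sA$ and $C\in\sA'$, the composite
\[\sA(A,f_*C)\xrightarrow{\ \Phi\ }\sD(\Phi A,\Phi f_*C)\iso\sD(\Phi A,I(C))\iso\sA'(f^*A,C)\]
is the adjunction bijection $u\mapsto\varepsilon_C\circ f^*u$. So $\Phi:\sA(A,B)\to\sD(\Phi A,\Phi B)$ is bijective for $B=f_*C$. A retract of a bijection is a bijection, hence $\Phi$ is fully faithful.

Let $X=(C,(b_g))\in\sD$. Multiplication by $|\Gamma|$ is invertible on $f^*f_*C$, hence on its direct summand $C$, hence on $X$. By Lemma \ref{induced} b), $X$ is therefore a retract of $I(C)\simeq\Phi f_*C$. By full faithfulness, the corresponding idempotent comes from an idempotent of $f_*C$. The latter has an image $A\in\sA$, and $X\simeq\Phi A$.
\end{proof}

\begin{thm}[{Kahn \cite[\S 2]{kahn}}]\label{criterion}
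Consider the following conditions:
\begin{enumerate}
\item[(i)] $\sF$ commutes with coproducts;
\item[(ii)] pull-back along each Galois covering is Cartesian and admits a trace structure.
\end{enumerate}
a) Every stack $\sF$ satisfies {\rm (i)} and {\rm (ii)}.\\
b) Suppose that, for each Galois covering $T\to S$ with group $\Gamma$, the category $\sF(S)$ is pseudo-abelian and $\Z[1/|\Gamma|]$-linear. Then {\rm (i)} and {\rm (ii)} imply that $\sF$ is a stack.
\end{thm}

\begin{proof}
Combine Lemma \ref{reduction} and Proposition \ref{galois}.
\end{proof}

\begin{rk}
Each $|\Gamma|$ divides the order of a finite quotient of $\Pi$. So the linearity assumption holds when these orders are invertible in $\sF$, which is the hypothesis of \cite{kahn}, and in particular when $\sF$ is $\Q$-linear. The proof of b) uses neither (T2) nor the naturality of the trace.
\end{rk}

\part{Motives}\label{motives}

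\section{Pure motives}\label{pure}

\subsection{The set-up}
We recall the definitions from \cite[Ch.~3--4]{andre} and \cite[\S 1]{scholl}. For $X$ smooth and projective over $k$, let $A^*(X)$ be the ring of cycles on $X$ with rational coefficients, modulo $\sim$. This applies in particular to smooth projective schemes over a finite separable extension $l$ of $k$.\footnote{This is the usual meaning of $\sim$ over $l$ for the classical relations. It is the only possible one if pull-back and push-forward along the projections $X\otimes_kl\to X$ are to respect $\sim$. Indeed, an $l$-scheme $Y$ is open and closed in $Y\otimes_kl$, and the projection restricts to the identity on it.}
If $\pi$ is finite \'etale of constant degree $d$, then $\pi_*$ commutes with flat base change, and
\begin{equation}\label{degree}
\pi_*\pi^*=d.
\end{equation}
Both facts hold already for cycles \cite[Prop.~1.7 and Ex.~1.7.4]{fulton}.

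Let $V$ be finite \'etale over $k$, let $X,Y$ be smooth and projective over $V$, and let $m,n\in\Z$. A \emph{correspondence} $(X,m)\to(Y,n)$ over $V$ is an element of $A^*(X\times_VY)$ which has codimension $\dim X'+n-m$ over each component $X'$ of $X$. Correspondences compose by the formula
\begin{equation}\label{composition}
v\circ u=\pr_{13*}(\pr_{12}^*u\cdot\pr_{23}^*v),
\end{equation}
computed on the triple product over $V$.

For $V$ connected, an object of $\Mot(V)$ is a triple $(X,p,m)$, where $p$ is an idempotent correspondence of $(X,m)$. A morphism $(X,p,m)\to(Y,p',n)$ is a correspondence $u$ with $p'up=u$. For any \'etale $k$-scheme $V$, the category $\Mot(V)$ is the product of these categories over the points of $V$. When $V$ is finite over $k$, triples over $V$ still define objects, with the same description of morphisms. The categories $\Mot(V)$ are rigid $\otimes$-categories, and pull-back of schemes and cycles defines $\otimes$-functors between them. We often omit these pull-backs from the notation.

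Fix a cover $(f_i:T_i\to S)$ in the small \'etale site. Since $\Mot$ turns disjoint unions into products, we may work over one point of $S$ at a time, and replace the $T_i$ by their points. So we assume that $S$ and the $T_i$ are spectra of fields; the set of indices may be infinite. \emph{From now on, unadorned products are over $S$.} Put $T_{ij}=T_i\times T_j$ and $T_{hij}=T_h\times T_i\times T_j$. Choose one index, call it $0$, and let $d$ be the degree of $T_0\to S$.

\subsection{Descent of morphisms}

\begin{lemma}\label{morphisms}
The comparison functor from $\Mot(S)$ to descent data is fully faithful.
\end{lemma}

\begin{proof}
Let $M=(X,p,m)$ and $N=(Y,p',n)$ be motives over $S$, and put $Z=X\times Y$. Let $u_i\in A^*(Z\times T_i)$ be morphisms $f_i^*M\to f_i^*N$ which agree over the $T_{ij}$. Set $u=\frac1d f_{0*}u_0\in A^*(Z)$. Writing $\pi$ for the projection $Z\times T_{0i}\to Z\times T_i$, base change and \eqref{degree} give
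\[f_i^*u=\tfrac1d\,\pi_*(u_0|_{T_{0i}})=\tfrac1d\,\pi_*\pi^*u_i=u_i.\]
By \eqref{degree}, $f_0^*$ is injective on $A^*(Z)$. Hence $u$ is unique, and $p'up=u$.
\end{proof}

\subsection{Cocycles}
A \emph{cocycle} consists of pairs $(Y_i,n_i)$ over the $T_i$, and of correspondences $\theta_{ij}:(Y_i,n_i)\to(Y_j,n_j)$ over the $T_{ij}$, such that
\begin{equation}\label{cocycle}
\theta_{ij}\circ\theta_{hi}=\theta_{hj}\quad\text{over }T_{hij}.
\end{equation}
The $\theta_{ij}$ need not be invertible. Let $p_i$ be the restriction of $\theta_{ii}$ to the diagonal $T_i\subset T_{ii}$.

\begin{lemma}\label{dictionary}
A cocycle is a descent datum on the motives $M_i=(Y_i,p_i,n_i)$, and every descent datum is of this form.
\end{lemma}

\begin{proof}
Pull \eqref{cocycle} back along $t\mapsto(t,t,t)$, and along the maps sending $(t,t')$ to $(t,t,t')$, $(t,t',t')$ and $(t,t',t)$. We get
\[p_ip_i=p_i,\qquad\theta_{ij}p_i=\theta_{ij},\qquad p_j\theta_{ij}=\theta_{ij},\qquad\theta_{ji}\theta_{ij}=p_i.\]
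So $M_i$ is a motive, and $\theta_{ij}$ is an isomorphism $M_i\to M_j$ over $T_{ij}$.

Conversely, a descent datum on motives $M_i$ satisfies \eqref{cocycle} by definition. The restriction of $\theta_{ii}$ to the diagonal is an idempotent automorphism of $M_i$. It is therefore the identity of $M_i$, that is, the projector defining $M_i$.
\end{proof}

Let us write \eqref{cocycle} in terms of cycles. Since $(Y_i\times T_j)\times_{T_{ij}}(T_i\times Y_j)=Y_i\times Y_j$, we have
\[\theta_{ij}\in A^*(Y_i\times Y_j).\]
In the same way, the pull-backs of $Y_h,Y_i,Y_j$ to $T_{hij}$ have fibre product $Y_h\times Y_i\times Y_j$ over $T_{hij}$, while the first and the last have fibre product $Y_h\times T_i\times Y_j$. Consider the projections
\[Y_h\times Y_i\times Y_j\xrightarrow{\ q\ }Y_h\times T_i\times Y_j\xrightarrow{\ r\ }Y_h\times Y_j.\]
By \eqref{composition}, the identity \eqref{cocycle} reads
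\begin{equation}\label{cycles}
q_*(\pr_{12}^*\theta_{hi}\cdot\pr_{23}^*\theta_{ij})=r^*\theta_{hj}.
\end{equation}
The point is that \emph{$T_h$ and $T_j$ do not occur in \eqref{cycles}}: the outer factors $Y_h$ and $Y_j$ enter only as $S$-schemes.

\subsection{Descent of objects}

\begin{prop}\label{effective}
The descent datum defined by a cocycle $(Y_i,n_i,\theta_{ij})$ is effective. It comes from the motive $(Y_0,\theta_{00}/d,n_0)$ over $S$.
\end{prop}

\begin{proof}
Add a member $T_\infty=S$ to the cover. Let $Y_\infty$ be $Y_0$ regarded as an $S$-scheme, let $n_\infty=n_0$, and for $i\ne\infty$ put
\[\theta_{\infty i}=\theta_{0i},\qquad\theta_{i\infty}=\tfrac1d\,\theta_{i0},\qquad\theta_{\infty\infty}=\tfrac1d\,\theta_{00}.\]
These cycles have the required codimensions, since the schemes and the twists are unchanged. We check \eqref{cycles} for all triples $(h,i,j)$ of the enlarged family.

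If $i\ne\infty$, it is the given identity in which each outer index $\infty$ is replaced by $0$, both sides being divided by $d$ when $j=\infty$.

If $i=\infty$, apply $\frac1d r_*$ to the identity for $(h,0,j)$, which we have just checked. As $rq=\pr_{13}$ and $r_*r^*=d$, we obtain
\[\pr_{13*}\bigl(\pr_{12}^*(\tfrac1d\,\theta_{h0})\cdot\pr_{23}^*\theta_{0j}\bigr)=\theta_{hj}.\]
This is the identity for $(h,\infty,j)$, because $T_\infty=S$, $\frac1d\theta_{h0}=\theta_{h\infty}$ and $\theta_{0j}=\theta_{\infty j}$.

So the enlarged family is a cocycle. By Lemma \ref{dictionary}, $M_\infty=(Y_0,\theta_{00}/d,n_0)$ is a motive over $S$, and $\theta_{\infty i}$ is an isomorphism $f_i^*M_\infty\to M_i$ over $T_{\infty i}=T_i$. The relations $\theta_{ij}\circ\theta_{\infty i}=\theta_{\infty j}$ say that $(\theta_{\infty i})_i$ is an isomorphism of descent data.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
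The comparison functor is fully faithful by Lemma \ref{morphisms}, and essentially surjective by Lemma \ref{dictionary} and Proposition \ref{effective}. It is a $\otimes$-functor for the componentwise tensor product of descent data, hence an equivalence of $\otimes$-categories.
\end{proof}

\begin{rk}
The only integer we have inverted is the degree of one member of the cover. The same proof therefore shows that Chow motives with coefficients in a commutative ring $\Lambda$ descend along every finite separable extension whose degree is invertible in $\Lambda$. The degree of the Galois closure plays no part.
\end{rk}

\end{document}
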